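# Hard onset of synchrony and bistability in a Josephson junction array with a resonant load

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the transition to synchrony in a series array of overdamped Josephson junctions shunted by an LCR load. For identical junctions we prove that the asynchronous state loses stability in a subcritical Hopf bifurcation, for every bias above the critical current and every load. We prove coexistence with stable full synchrony, and give an explicit second border, both at weak coupling and at large bias with arbitrary coupling. This proof is uniform in the quality factor of the load. For nonidentical junctions we obtain the exact onset threshold and the cubic coefficient. The bifurcation stays subcritical for all parameter distributions within an explicit spread, while strong disorder can make it supercritical.

## I. INTRODUCTION

Synchrony in an oscillator population can set in gradually or by a jump. Series arrays of Josephson junctions are a natural place to study this distinction, because a common load couples them globally [1,2]. First-order averaging reduces such an array to a Kuramoto-type model [3,4]. For identical junctions that model has no bistability [3], although simulations of the circuit equations do show it [5]. Heath and Wiesenfeld explained the hysteresis by an approximate Kuramoto reduction with self-consistently adjusted parameters [6]. The in-phase state has also been studied perturbatively [7].

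Exact results rest on the reductions of Watanabe and Strogatz [8] and of Ott and Antonsen [9]. Marvel and Strogatz [10] derived a four-dimensional system for the LCR array and recovered the linear stability theory of Strogatz and Mirollo [11]. The work closest to ours is that of Vlasov and Pikovsky [12]. They found bistability in this system by computing multipliers of the synchronous cycle for selected loads. They also extended the equations to disordered arrays, where they found thresholds and hysteresis numerically. To our knowledge, the type of the bifurcation has not been determined for general parameters, and bistability has not been proved for the unaveraged equations.

Here we treat both questions analytically. Section II states the results for identical junctions and proves bistability. Section III derives the threshold and the cubic coefficient for a general array and determines the sign of that coefficient.

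## II. IDENTICAL JUNCTIONS

### A. Equations and the asynchronous state

In the dimensionless form of Refs. [3,12] the array obeys

$$
\dot\varphi_i=I-\epsilon\dot Q-\sin\varphi_i,\qquad
\ddot Q+\gamma\dot Q+\omega_0^2Q=I-\frac1N\sum_i\sin\varphi_i .\tag{1}
$$

We take $I>1$. A nonnegative load resistance means $\gamma\ge\epsilon>0$. For $N\to\infty$ and uniformly distributed Watanabe–Strogatz constants, the order parameter $Z$ satisfies [10,12]

$$
\dot Z=i(I-\epsilon\dot Q)Z+\tfrac12(1-Z^2),\qquad
\ddot Q+\gamma\dot Q+\omega_0^2Q=I-\operatorname{Im}Z.\tag{2}
$$

We introduce $\Omega$, $a$, $k$ and a detuning $\beta$ by

$$
\Omega=\sqrt{I^2-1},\qquad a=I-\Omega,\qquad k=\epsilon/\gamma\le1,\qquad \omega_0^2=\Omega^2+\beta\,ka\Omega .
$$

The asynchronous state $Z=ia$ is stable for $\beta>1$ and loses stability at $\beta=1$ [11,12].

**Result 1.** *For all $I>1$ and $\gamma\ge\epsilon>0$, the Hopf bifurcation of (2) at $\beta=1$ is nondegenerate and subcritical.*

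This is the case without disorder of Result 3, proved in Sec. III.

### B. Bistability

Hysteresis also requires a second attractor. Define

$$
S=aI\sum_{n\ge2}\frac{a^{2n-2}}{n(n+1)}\Big(1+\frac1{n(n+1)}\Big)U_nU_{n+1},\qquad
U_n=\frac{(n-1/n)\gamma\Omega}{\gamma^2+(n-1/n)^2\Omega^2}.\tag{3}
$$

Since $U_n\le1/2$ and $aI=(1+a^2)/2<1$, we have $0<S<7a^2/48$.

**Result 2.** *Fix $I_1>1$ and $0<d<1/4$. There is $h_0>0$, depending only on $I_1$ and $d$, with the following property. If*

$$
I\ge I_1,\qquad \gamma\ge\epsilon>0,\qquad h\equiv\frac{\epsilon}{\gamma\Omega}\le h_0,\qquad d\le\beta\le2-S-d,
$$

*then system (1), for every $N$, and system (2) have an exponentially orbitally stable in-phase periodic solution. In particular, (2) is bistable for $1<\beta\le2-S-d$.*

*For fixed $I,\gamma$, bounded $\beta$ and $\epsilon\to0$, the transverse exponent of the in-phase solution is*

$$
\Lambda=\frac{a^2\epsilon^2}{\gamma^3}\,\big(\beta-2+S+O(\epsilon)\big),\tag{4}
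$$

*so the border $\beta=2-S$ is asymptotically exact.*

Because $k\le1$, the condition on $h$ holds for *all* loads once the bias is large enough. The damping $\gamma$ may be arbitrarily small, so that the load need not follow the junctions adiabatically. The term 2 in the border comes from the frequency shift caused by synchrony, in line with the self-consistent picture of Ref. [6]. The term $S$ comes from higher harmonics.

### C. Proof of Result 2

An overbar denotes a period average, $\Pi$ removes the mean, and $\|\cdot\|$ is the $L^2$ norm. The constants $c_0,C_0>0$, and those implied by $O$, $\lesssim$ and $\asymp$, depend only on $I_1$ and $d$. From $1-a^2=2a\Omega$ we have $a\asymp1/\Omega$ and $ka\asymp h\lesssim k$. We put $m=ka/\gamma$.

For $\varphi_i=\Phi$ and $J=\epsilon\dot Q$, Eq. (1) becomes

$$
\dot\Phi=I-\sin\Phi-J,\qquad J=-kB(\partial_t)\sin\Phi,\qquad
B=\frac1{1+T},\quad T(\lambda)=\frac{\lambda+\omega_0^2/\lambda}{\gamma}.
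$$

Here $B(0)=0$, and $|B|\le1$ for $\operatorname{Re}\lambda\ge0$. For a solution of frequency $\nu$ we write $\tau=\nu t$, $T(in\nu)=i\Delta_n$ and $\Delta=\Delta_1$.

Phase differences in (1), and $1-|Z|^2$ in (2), have the exponent $\Lambda=-\overline{\cos\Phi}$. The other three exponents belong to the variables $(\Phi,Q,\dot Q)$.

We use the natural angle of Refs. [3,13]. For $w>\kappa\ge0$ let $\varpi=\sqrt{w^2-\kappa^2}$ and $q=\kappa/(w+\varpi)$. Define $\Theta(\Phi)$ by $d\Theta/d\Phi=\varpi/(w-\kappa\sin\Phi)$ and $\Theta(-\pi/2)=0$. Then

$$
\frac1{w-\kappa\sin\Phi}=\frac{w-\kappa\cos\Theta}{\varpi^2},\qquad
\frac{\cos\Phi}{w-\kappa\sin\Phi}=\frac{\sin\Theta}{\varpi},
$$

$$
-\sin\Phi=F_q(\Theta)\equiv-q+(1-q^2)\sum_{n\ge1}q^{n-1}\cos n\Theta .
$$

**(i) Existence.** The angle $\theta$ belonging to $(w,\kappa)=(I,1)$ satisfies

$$
\dot\theta=\Omega-Jp(\theta),\qquad p=(I-\cos\theta)/\Omega,\qquad J=kBF_a(\theta).
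$$

Put $\theta=\tau+u$ with $\bar u=0$, and let $\Omega\le\nu\le\Omega+2ka$. The map $u\mapsto-\nu^{-1}\partial_\tau^{-1}\Pi(Jp)$ is a contraction in the supremum norm, with constant $O(h)$. Its fixed point is $O(h)$ and is continuous in $\nu$. It remains to solve the averaged equation

$$
\nu-\Omega=\overline{J\cos\theta}/\Omega=ka\Big(\frac1{1+\Delta^2}+O(h)\Big).\tag{5}
$$

At $\nu=\omega_0=\Omega+ka(\beta/2+O(h))$ the left side is smaller than the right side. At $\nu=\Omega+2ka$ it is larger. Hence there is a solution with $\nu>\omega_0$, that is, with $\Delta>0$. By (5),

$$
\Delta=m\Big(\frac2{1+\Delta^2}-\beta+O(h)\Big),\qquad\text{and so}\qquad \min(1,m)\lesssim\Delta\lesssim1.\tag{6}
$$

**(ii) Transverse stability.** We absorb the resistive part of the load exactly, by writing

$$
\dot\Phi=w-\kappa\sin\Phi+e,\qquad \kappa=1-k,\quad w=\kappa I+k\nu,\quad e=-kG\sin\Phi .
$$

The operator $G$ removes the mean and multiplies the $n$th harmonic by $G_n=i\Delta_n/(1+i\Delta_n)$. For these $w,\kappa$ we have $q\le a$, $q=a+O(h)$ and $\varpi=\Omega+O(h)$. The corresponding angle $\vartheta$ obeys $\dot\vartheta=\varpi+e\tilde p(\vartheta)$, where $\tilde p=(w-\kappa\cos\vartheta)/\varpi$.

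Averaging the total derivative $\dot\Phi\cos\Phi/(w-\kappa\sin\Phi)$ gives the exact formula

$$
\Lambda=\overline{e\sin\vartheta}/\varpi .\tag{7}
$$

Shift time so that $\vartheta=\tau+v$ with $\bar v=0$. Then $\nu v_\tau=\Pi(e\tilde p(\vartheta))$. We approximate $e$ and $v$ by the zero-mean functions

$$
e^\circ=k(1-q^2)\sum_{n\ge2}q^{n-1}\operatorname{Re}(G_n\mathrm e^{in\tau}),\qquad \nu v^\circ_\tau=e^\circ\tilde p(\tau).
$$

Let $\varrho=\min(1,\Omega/\gamma)$. Since $|G_1|\le|\Delta|$ and $|G_n|\lesssim n\varrho$ for $n\ge2$,

$$
\|e^\circ\|\lesssim h\varrho,\qquad \|e-e^\circ\|\lesssim k|\Delta|+k\varrho\|v\|_{H^1},\qquad \|v\|_{H^1}\lesssim\|e\|/\Omega .
$$

For small $h$ these give, in turn,

$$
\|v\|_{H^1}\lesssim h|\Delta|+\frac{h\varrho}\Omega,\qquad
\|e-e^\circ\|\lesssim k|\Delta|+h^2\varrho^2,\qquad
\|v-v^\circ\|_\infty\lesssim h|\Delta|+\frac{h^2\varrho^2}\Omega .
$$

Expanding $\sin(\tau+v)$, we therefore obtain

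$$
\overline{e\sin\vartheta}=-\frac{k(1-q^2)}2\frac{\Delta}{1+\Delta^2}+\overline{e^\circ v^\circ\cos\tau}+O\big(kh|\Delta|+h^3\varrho^3/\Omega\big).\tag{8}
$$

The last error term is $O(kh\min(1,m))$.

To evaluate the quadratic term, let $\Gamma$ and $H$ be the zero-mean primitives of $e^\circ$ and $e^\circ\cos\tau$. Then $\nu\varpi v^\circ=w\Gamma-\kappa H$, so

$$
\overline{e^\circ v^\circ\cos\tau}=\frac{w}{2\nu\varpi}\overline{\Gamma^2\sin\tau}
=-\frac{w}{\nu\varpi}\sum_{n\ge2}\operatorname{Im}(\Gamma_{n+1}\Gamma_n^*),
$$

where $\Gamma_n=k(1-q^2)q^{n-1}G_n/(2in)$. With $U_n'=\Delta_n/(1+\Delta_n^2)$ we have

$$
\operatorname{Im}(G_{n+1}G_n^*)=-(\Delta_{n+1}-\Delta_n)U'_nU'_{n+1}.
$$

Using also $w(1-q^2)=\varpi(1+q^2)$, Eqs. (7) and (8) become

$$
\Lambda=\frac{k(1-q^2)}{2\varpi}\Big\{-\frac{\Delta}{1+\Delta^2}+mS'+O\big(h|\Delta|+h\min(1,m)\big)\Big\},\tag{9}
$$

$$
S'=\frac{1+q^2}{2a}\sum_{n\ge2}\frac{q^{2n-1}}{n(n+1)}\Big(1+\frac{\omega_0^2}{\nu^2n(n+1)}\Big)U'_nU'_{n+1}=S+O(h).
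$$

By (6), the error in (9) is $O(h\Delta)$. Also $mS'=O(h)$, because $U'_n\lesssim\gamma/\Omega$. There are two cases.

- If $\Delta\ge\sqrt h$, the first term in the braces dominates.
- If $\Delta<\sqrt h$, then $\Delta=m(2-\beta+O(h))$, and the braces equal $m(\beta-2+S+O(h))$.

In both cases $\Lambda<0$.

For fixed $I,\gamma$, bounded $\beta$ and $\epsilon\to0$, we have $\Delta=O(h)$ throughout $\Omega\le\nu\le\Omega+2ka$, so (5) again has a root. The derivation of (9) did not use the sign of $\Delta$, and (4) follows.

**(iii) Stability within the in-phase subspace.** By Liouville's formula, the two nontrivial multipliers have the product $\exp(2\pi(\Lambda-\gamma)/\nu)<1$. It therefore suffices to exclude real nontrivial multipliers of modulus at least 1.

A real multiplier of modulus at least 1 gives a perturbation $\delta\theta=\mathrm e^{\sigma t}\psi(\tau)$ with $\sigma\ge0$, where $\psi$ is periodic or antiperiodic. We have $\psi\ne0$, since the load alone is damped. With the time origin of step (i),

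$$
(\sigma+\nu\partial_\tau)\psi=\mathcal L_\sigma\psi\equiv-Jp'(\theta)\psi-kp(\theta)B(\sigma+\nu\partial_\tau)\big(F_a'(\theta)\psi\big).
$$

Here $\|\mathcal L_\sigma\psi\|\lesssim k\|\psi\|_\infty$. If $\psi$ is antiperiodic or has zero mean, inverting the left side gives $\|\psi\|_\infty\lesssim h\|\psi\|_\infty$, which is impossible. So we may normalize $\bar\psi=1$. Then $\psi$ is the unique solution $\psi_\sigma=1+O(h)$ of the first equation below, and $\sigma$ satisfies the second:

$$
\psi_\sigma=1+(\sigma+\nu\partial_\tau)^{-1}\Pi\mathcal L_\sigma\psi_\sigma,\qquad
\sigma=K(\sigma)\equiv\overline{\mathcal L_\sigma\psi_\sigma}.
$$

In particular $\sigma\lesssim k$. Time translation gives $\psi_0=\theta_\tau$ and $K(0)=0$. We now show that $K(\sigma)\le\sigma/2$ for $0\le\sigma\lesssim k$.

Put $b_n=B(\sigma+in\nu)-B(in\nu)$ and $z=2\sigma/(\gamma+2\sigma)$. For $|n|\ge2$, on the segment joining these two arguments we have $|T'|\le2/\gamma$ and $|1+T|^2\ge3\nu/\gamma$. Hence $|b_n|\lesssim\sigma/\Omega$.

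For $n=1$ we have $T(\sigma+i\nu)=i\Delta+(2\sigma/\gamma)(1+O(h))$. Thus $|b_1|\lesssim z$, and

$$
\operatorname{Im}b_1=\frac{\Delta}{1+\Delta^2}-\frac{\Delta}{(1+2\sigma/\gamma)^2+\Delta^2}+O(hz)\ge(c_0\Delta-C_0h)z .
$$

The function $F_a'(\theta)\psi_0=\partial_\tau F_a(\theta)$ has zero mean, and its first harmonic is $-(1-a^2)\sin\tau+O(h)$. Consequently

$$
\|\psi_\sigma-\psi_0\|_\infty\lesssim h(z+\sigma/\Omega),\qquad
\overline{(\mathcal L_\sigma-\mathcal L_0)\psi_0}=-ka\operatorname{Im}b_1+O\big(h^2(z+\sigma/\Omega)\big).
$$

Both $p'$ and $p-I/\Omega$ are $O(1/\Omega)$. So for any periodic $\psi$,

$$
|\overline{\mathcal L_\sigma\psi}|\lesssim\big(h+kB(\sigma)\big)\|\psi\|_\infty .
$$

We apply this to $\psi_\sigma-\psi_0$ and use $B(\sigma)z\le2\sigma^2/\omega_0^2$. Adding the two contributions to $K$ gives, with new constants,

$$
K(\sigma)\le-c_0h\Delta z+C_0h^2z+C_0h^2\sigma .
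$$

If $c_0\Delta\ge C_0h$, the first two terms have a nonpositive sum. Otherwise (6) gives $m\lesssim h$, hence $\gamma\gtrsim1$ and $z\lesssim\sigma$. In either case $K(\sigma)\le\sigma/2$ for small $h$.

This excludes $\sigma>0$. At $\sigma=0$ the periodic solution $\psi_0$ is unique up to a factor, and a Jordan chain would require $K'(0)=1$. The multiplier 1 is therefore simple, which completes the proof. ∎

## III. NONIDENTICAL JUNCTIONS

### A. The model

Let $r\in[r_-,r_+]$ and $c\in[c_-,c_+]$ be the positive relative resistance and critical current of a group of junctions. They are called $1+\eta$ and $1+\xi$ in Ref. [12]. Angular brackets denote the average over their joint distribution, which may be discrete or continuous. We assume $\langle r\rangle=1$ and $I>c_+$. The equations of Ref. [12] are

$$
\dot Z=r\Big(i(I-\epsilon\dot Q)Z+c\,\frac{1-Z^2}2\Big),\qquad
\ddot Q+\gamma\dot Q+\omega_0^2Q=I-\langle rc\operatorname{Im}Z\rangle .\tag{10}
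$$

Put $x=\sqrt{1-c^2/I^2}$. The asynchronous state is $Z_0=iI(1-x)/c$. In this section $\Omega=rIx$ is the frequency of a group, and $\Omega_+$ is its maximum over the support of the distribution.

### B. Stability border of the asynchronous state

Linearization of (10) gives the characteristic equation

$$
D(\lambda)\equiv\frac{\gamma+\lambda+\omega_0^2/\lambda}{\epsilon}+\Big\langle\frac{\alpha}{\lambda^2+\Omega^2}\Big\rangle=0,\qquad \alpha=r^3I^2x(1-x)>0.
$$

We assume that the equation

$$
\Big\langle\frac{\alpha}{\nu_*^2-\Omega^2}\Big\rangle=\frac\gamma\epsilon\tag{11}
$$

has a root $\nu_*>\Omega_+$, which is then unique. The root exists whenever the left side diverges as $\nu_*\downarrow\Omega_+$. This includes any finite number of groups and both uniform distributions studied in Ref. [12]. For identical junctions, $\omega_0=\nu_*$ is the border $\beta=1$.

Let $\omega_0>\Omega_+$, and let $\lambda=\sigma+i\omega$ be a zero of $D$ with $\sigma\ge0$. Since $D>0$ on the positive real axis, $\omega\ne0$. The imaginary part of $D=0$ reads

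$$
1-\omega_0^2/|\lambda|^2=2\epsilon\sigma\big\langle\alpha|\lambda^2+\Omega^2|^{-2}\big\rangle ,
$$

so $|\lambda|\ge\omega_0$. The real part gives

$$
\frac\gamma\epsilon\le\Big\langle\frac{\alpha(|\lambda|^2-\Omega^2)}{|\lambda^2+\Omega^2|^2}\Big\rangle\le\Big\langle\frac{\alpha}{|\lambda|^2-\Omega^2}\Big\rangle ,
$$

so $|\lambda|\le\nu_*$. Hence $D$ has no zeros with $\sigma\ge0$ when $\omega_0>\nu_*$. At $\omega_0=\nu_*$ the only such zeros are $\pm i\nu_*$.

At this point $D'(i\nu_*)=(2/\epsilon)(1-iC)$, with $C=\epsilon\nu_*\langle\alpha(\nu_*^2-\Omega^2)^{-2}\rangle>0$. The pair is thus simple, and it crosses the axis with

$$
d\operatorname{Re}\lambda/d\omega_0=-C/(1+C^2)<0 .
$$

So $\omega_0=\nu_*$ is the exact threshold. Both $\alpha$ and $\Omega$ grow with $I$, and hence so does $\nu_*$. This is therefore the threshold met when the bias is raised at fixed load.

### C. Oscillations near the threshold

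For a periodic solution with frequency $\nu$ near $\nu_*$, define

$$
\rho=\frac{rI}\nu,\quad s=\rho x<1,\quad E=\frac1{1-s^2},\quad f=4-s^2,
$$

$$
y=\rho^2(1-x),\quad Y=\rho^2\sqrt{1-x^2},\quad g=xyE .
$$

In this notation Eq. (11) says that $\langle rg\rangle=\gamma/\epsilon\ge1$ at $\nu=\nu_*$. With $\tau=\nu t$, $\epsilon\dot Q=Ij$ and $Z=Z_0+i\nu\zeta/(rc)$, system (10) becomes

$$
(s+i\partial_\tau)\zeta=yj+\rho j\zeta+\tfrac12\zeta^2,\tag{12}
$$

$$
\frac1\epsilon\Big(\gamma+in\nu+\frac{\omega_0^2}{in\nu}\Big)j_n+\frac\nu I\big\langle(\operatorname{Re}\zeta)_n\big\rangle=0\quad(n\ne0).\tag{13}
$$

Subscripts denote Fourier coefficients, and $j_0=0$.

As $s$ lies in a compact subset of $(0,1)$, the operator $s+i\partial_\tau$ is uniformly invertible on periodic functions. Thus (12) determines a small $\zeta$ analytically in terms of a small $j$. The linear part of (13) is $D(in\nu)j_n$, which at threshold vanishes only for $n=\pm1$ and grows like $|n|$. The implicit function theorem then eliminates all other harmonics, for discrete and continuous distributions alike. By time-shift symmetry we may take $j_1=A$ real, and the remaining equation is odd in $A$.

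With $d_n=1/(s-n)$, the first three orders of (12) are

$$
\zeta^{(1)}_{\pm1}=yd_{\pm1}A,\qquad \zeta_0=-\frac{Y^2E}{s}A^2,\qquad
\zeta_{\pm2}=yd_{\pm2}\Big(j_{\pm2}+d_{\pm1}\big(\rho+\tfrac12yd_{\pm1}\big)A^2\Big),
$$

$$
\zeta^{(3)}_{\pm1}=d_{\pm1}A\Big((\rho+yd_{\pm1})\zeta_0+(\rho+yd_{\mp1})\zeta_{\pm2}+\rho yd_{\mp1}j_{\pm2}\Big).
$$

Forming $(\operatorname{Re}\zeta)_n=(\zeta_n+\zeta_{-n}^*)/2$, we find

$$
(\operatorname{Re}\zeta)_1=-\rho gA+\frac{\rho g}f\big(P_1j_2A-P_3A^3\big)+O(A^5),
$$

$$
(\operatorname{Re}\zeta)_2=-\rho g\Big(1-\frac3f\Big)j_2-\frac{\rho g}fP_2A^2+O(A^4),
$$

where

$$
\begin{aligned}
P_1&=y-2y/g,\\
P_2&=3\rho^2x(g-1)+\tfrac52y-2y/g,\\
P_3&=3Y^2E(E-1)+\tfrac12(17+14x)\rho^2yE+(4+x)y/x^2-3\rho^2 .
\end{aligned}\tag{14}
$$

From now on all coefficients are evaluated at $\nu=\nu_*$. Define a weighted average $[\,\cdot\,]$ and a number $\chi$ by

$$
M=\langle rg/f\rangle,\qquad [X]=\langle rgX/f\rangle/M,\qquad \chi=\nu_*/(2\epsilon M).
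$$

Then $D(2i\nu_*)=3M(1+i\chi)$, and (13) with $n=2$ gives $j_2=[P_2]A^2/(3+3i\chi)$ to leading order.

For $n=1$ we expand $D(i\nu)$ about the threshold and use $fE=3E+1$. To leading order,

$$
\frac{2i(\nu-\omega_0)}{\epsilon M}+2\big(3[E]+1\big)\frac{\nu-\nu_*}{\nu_*}
=\Big([P_3]-\frac{[P_1][P_2]}{3(1+i\chi)}\Big)A^2 .
$$

The left side is an invertible real-linear function of $(\nu-\nu_*,\omega_0-\nu_*)$. There is therefore a unique branch of small periodic solutions with frequency near $\nu_*$. Separating real and imaginary parts gives

$$
\frac{\omega_0}{\nu_*}=1+\frac{\ell A^2}{2(3[E]+1)}+O(A^4),\qquad
\ell=[P_3]-\frac{[P_1]\,[P_2]\,([E]+1)}{2(1+\chi^2)} .\tag{15}
$$

For identical junctions the brackets can be dropped. Then $g=\gamma/\epsilon$ and $\chi=\nu_*f/(2\gamma)$, so $\ell$ is an elementary function of $I,\epsilon,\gamma$.

### D. Type of the transition

**Result 3.** *Let $I>c_+$ and $\gamma\ge\epsilon>0$, and suppose that (11) has a root $\nu_*>\Omega_+$. If*

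$$
(r_+/r_-)^2\,(c_+/c_-)\le\sqrt2,\tag{16}
$$

*then $\ell>0$. The bifurcating oscillations thus exist only on the stable side $\omega_0>\nu_*$. For finitely many groups with distinct frequencies, the bifurcation is a nondegenerate subcritical Hopf bifurcation.*

Condition (16) allows a spread of $\pm17\%$ in critical currents, or $\pm8\%$ in resistances, or $\pm5\%$ in both with any correlation. It includes both disordered arrays simulated in Ref. [12].

*Proof.* Let $\rho_\pm=r_\pm I/\nu_*$ and $Y_\pm=\rho_\pm^2c_\pm/I$. Then $Y_-\le Y\le Y_+$, and $Y_+^2\le2Y_-^2$ by (16).

We first bound $P_3$ from below. For $0<x<1$,

$$
\tfrac12(17+14x)\ge6(1+x)+\tfrac72x,\qquad 4+x\ge\tfrac52(1+x).
$$

Together with $\rho^2y(1+x)=Y^2$ and $s^{-2}=E/(E-1)$, these inequalities give

$$
P_3\ge Y^2\Big(3E(E+1)+\frac{5E}{2(E-1)}\Big)+\rho^2\big(\tfrac72g-3\big).\tag{17}
$$

The last term has a nonnegative weighted average. Indeed, $3<f<4$ and (16) show that $b=\rho^2/f$ lies between $b_0=\rho_-^2/4$ and $2b_0$. Hence

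$$
b\,g\big(\tfrac72g-3\big)\ge4b_0(g-1).
$$

For $g\ge6/7$ this follows from $7g^2-14g+8>0$, and for $g<6/7$ from $7g^2-10g+4>0$. After multiplying by $r$ and averaging, the right side becomes $4b_0(\gamma/\epsilon-1)\ge0$. Therefore

$$
[P_3]\ge Y_-^2\Big[\frac{E+1}2\Big(6E+\frac{5E}{E^2-1}\Big)\Big]>0 .\tag{18}
$$

If $[P_1][P_2]\le0$, then $\ell>0$ follows at once. Two cases remain.

(i) *Both averages are positive.* We have $P_1\le y\le Y$. Since $\rho^2xg=y(E-1)$, we also have $P_2\le3YE$. By Jensen's inequality and (18),

$$
\tfrac12[P_1][P_2]([E]+1)\le\tfrac32Y_+^2[E]([E]+1)\le3Y_-^2[E(E+1)]<[P_3].
$$

(ii) *Both averages are negative.* We have $-P_1\le2y/g$. From $g(1-g)\le1/4$ we get

$$
-P_2\le\big(2y+\tfrac34\rho^2x\big)/g\le2\rho^2/g .
$$

Moreover $y\le\rho^2c^2/I^2$, and

$$
[1/g]=\frac{\langle r/f\rangle}{\langle rg/f\rangle}\le\frac43\,\frac{\langle r\rangle}{\langle rg\rangle}\le\frac43 .
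$$

It follows that $[P_1][P_2]\le\frac{64}9Y_+^2\le\frac{128}9Y_-^2$. On the other hand, for $1<E\le3$,

$$
6E+\frac{5E}{E^2-1}=6+6(E-1)+\frac{5/2}{E-1}+\frac{5/2}{E+1}\ge6+2\sqrt{15}+\frac58>\frac{128}9 .
$$

For $E>3$ the term $6E$ alone exceeds $128/9$. So (18) again gives $\ell>0$.

For finitely many groups with distinct frequencies, the eigenvalues of (10) are exactly the zeros of $D$. By Sec. III B, a simple pair crosses the imaginary axis transversally while all other eigenvalues lie to its left. The direction of the branch (15) then shows that the first Lyapunov coefficient is positive. ∎

In the finite case, the Hopf theorem [14] gives a saddle cycle around the stable asynchronous state just before the threshold. At and just past the threshold, every nearby trajectory off the codimension-two stable manifold leaves a neighborhood of fixed size. This is the jump at onset.

Bistability also survives weak disorder. For finitely many identical groups, the cycle of Result 2 is exponentially stable in (10), since all additional exponents equal $\Lambda$. It therefore persists under a sufficiently small spread of parameters. If $\beta>1$ and the group frequencies are distinct, it coexists with an asymptotically stable asynchronous state.

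Some restriction on the spread is necessary in Result 3. Take one group with $(\rho,x)=(20,1/40)$, for which $g=13$ and $P_1=330$. Take a second group with $x=1/2$ and $\rho\uparrow2$, so that its value $E=E_2$ diverges. Choose the populations so that both groups have equal weight in $[\,\cdot\,]$. Since $g>1$ in both groups, $\gamma/\epsilon=\langle rg\rangle$ is admissible. From (14),

$$
[P_1]\to166,\qquad [P_2]\sim3E_2,\qquad [E]\sim E_2/2,\qquad [P_3]\sim18E_2^2 .
$$

We can keep $\chi\le1$ by taking $\epsilon$ large at the given ratio $\gamma/\epsilon$. Then $\ell\le(18-62.25+o(1))E_2^2<0$. An array whose resistances differ by a factor of about ten can thus start to oscillate continuously.

## IV. CONCLUSION

We have shown that the hard onset of collective oscillations, seen numerically in Ref. [12], occurs in the global-variable equations for identical junctions at every bias $I>1$ and for every LCR load. For disordered arrays, Eqs. (11) and (15) give the threshold and the type of the bifurcation exactly. The bifurcation remains subcritical under condition (16), and it can become supercritical for strong disorder. We have also proved that asynchrony coexists with stable full synchrony in the window $1<\beta<2-S$, up to an arbitrarily small margin at its upper end.

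The last result requires $\epsilon/(\gamma\Omega)$ to be below a constant that we have not evaluated. Outside that regime we prove the jump but do not identify the attractor reached after it. For continuous distributions, our statements concern the spectrum and the branch of periodic solutions. We have not treated the return to asynchrony at large bias reported in Ref. [12]. A critical frequency inside the band of junction frequencies calls for different methods, such as those used for the Kuramoto–Sakaguchi model with a uniform distribution [15].
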